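\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Harnack inequalities and matching Maxwellian bounds]
{Differential Harnack inequalities and matching Maxwellian bounds for
solutions to the Boltzmann equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space homogeneous Boltzmann equation in dimension $n\geq2$
for hard spheres and variable hard potentials. Its solutions are known to
lie between two Maxwellians of different temperatures, and their
derivatives below a third one. We show that the derivatives are
controlled by the solution itself, uniformly for large times. Every
solution that starts below a Maxwellian satisfies
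$|\partial_t^jf|\leq C\jb{v}^{2j}f$ for $t\geq t_0>0$, and in particular
$Q^+(f,f)\leq C\jb{v}^2f$, with no regularity assumption. The bounds
$|\partial_v^\eta f|\leq C\jb{v}^{|\eta|}f$ propagate for derivatives of
any order. Both weights are optimal.

We then close the gap between the upper and the lower Maxwellian bounds.
For every compactly supported $C^1$ datum, with no symmetry, and every
$t,\epsilon>0$,
\[
\log f(t,v)=-\beta(t)|v|^2+O(|v|^{3/2+\epsilon}),
\]
where $\beta$ is positive, nonincreasing and locally Lipschitz. The same
exponent $\beta(t)$ controls the derivatives. A conditional version of
the derivative bounds holds for the inhomogeneous equation.
\end{abstract}
\maketitle

\section{Introduction}

The pointwise description of the high energy tail of a solution to the
space homogeneous Boltzmann equation has been approached from two sides.
From below, Pulvirenti and Wennberg \cite{PW} proved that for hard
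potentials with angular cutoff a Maxwellian lower bound appears at once
and persists for all times. Mouhot \cite{Mo} extended this result to any
dimension and to the torus.

From above, the first step was taken by Bobylev \cite{Bo}. He showed that
Maxwellian moments propagate for hard spheres, so that the solution has a
bounded ``tail temperature'' in an integral sense. His Povzner
inequalities were sharpened by Bobylev, Gamba and Panferov \cite{BGP}.
Gamba, Panferov and Villani \cite{GPV} combined them with a comparison
principle to obtain pointwise Maxwellian upper bounds. Alonso and Gamba
\cite{AG} proved such bounds for derivatives of any order, and Alonso,
Gamba and Taskovi\'c \cite{AGT} treated merely integrable angular kernels.
For smooth data, the outcome of this theory is
\begin{equation}\label{known}
c\,e^{-r_1|v|^2}\leq f(t,v)\leq Ce^{-r_2|v|^2},\qquad
|\partial^\eta f(t,v)|\leq Ce^{-r_3|v|^2},\qquad t\geq t_0 .
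\end{equation}
The three exponents come from different arguments and do not agree. Thus
\eqref{known} does not say whether the tail of $f$ is that of one
Maxwellian. It also does not say whether the derivatives of $f$ behave
like those of a Maxwellian, since it allows $\partial^\eta f/f$ to be as
large as $e^{C|v|^2}$.

Polynomial bounds on $\partial^\eta f/f$ are what the relative entropy
method requires of a reference solution. For the Landau equation, which
is parabolic, they were obtained by Bernstein's method in
\cite{CFGJW,FLW} and by Schauder estimates in \cite{Ta}. For the Boltzmann
equation, the closest result we know is due to Du
\cite[Proposition 1.8]{Du}. It propagates
$|\nabla^j\log f|\leq C_T\jb{v}^j$, $j=1,2$, on finite time intervals for
a class of soft potentials without cutoff.

\bigskip
In this paper we answer both questions for hard spheres and variable hard
potentials. We first bound the derivatives of any order by $f$ itself,
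uniformly in time. The idea is that if $F$ is a Maxwellian barrier for
$f$, however crude, then
\[
f\,\log^p(F/f)
\]
is a strict supersolution, at large velocities, of the equation satisfied
by the derivatives. The mismatch of exponents in \eqref{known} then costs
only a constant, because $\log(F/f)$ is comparable to $\jb{v}^2$. A weight
of this form goes back to Hamilton's gradient estimate for the heat
equation \cite{Ha}. Here concavity takes the place of the Bochner
identity. The bound for the time derivative needs no regularity of the
datum, in the spirit of the Aronson--B\'enilan inequality \cite{AB}.

That bound has a strong consequence. It implies that $\log f$ is
superadditive along collisions up to a logarithmic error, and so
$-\log f(t,v)/|v|^2$ has a limit $\beta(t)$, by Fekete's lemma in the form
of de Bruijn and Erd\H{o}s \cite{dBE}. As usual, superadditivity gives a
rate on one side only. For the other side we compare the solution with
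itself at two different speeds, using the doubling of variables familiar
from Hamilton--Jacobi equations \cite{CL}. The result is a pair of
Maxwellian bounds with the same exponent and an error that saves a power
of $|v|$.

Section 2 fixes the setting and states Theorems~\ref{T1} and \ref{T2}.
Section 3 contains the inequalities for the gain operator, of which
Lemma~\ref{Lsuper} is the central one. In Section 4 we prove
Theorem~\ref{T1} and its inhomogeneous version, Theorem~\ref{T3}.
Section 5 is devoted to Theorem~\ref{T2}. The known results that we use
are collected in Appendix A.

\section{Preliminaries and Main Results}

Let $f(t,v)\geq0$, with $t\geq0$ and $v\in\R^n$, $n\geq2$, be the energy
conserving solution of
\begin{equation}\label{BE}
\partial_tf=Q(f,f)=Q^+(f,f)-fL(f),\qquad f(0)=f_0,
\end{equation}
where
\[
Q^+(f,g)=\int_{\R^n}\int_{S^{n-1}}B\,f'g'_*\,d\sigma\,dv_*,\qquad
L(g)=\int_{\R^n}g_*|u|^\alpha dv_* .
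\]
Here $f'=f(v')$, $g_*=g(v_*)$, $g'_*=g(v'_*)$ and
\[
u=v-v_*,\qquad v'=v_*+\tfrac12(u+|u|\sigma),\qquad
v'_*=v_*+\tfrac12(u-|u|\sigma).
\]
The kernel is $B=|u|^\alpha h(\hat u\cdot\sigma)$, with $\alpha\in(0,1]$
and $\hat u=u/|u|$. We assume that
\begin{itemize}
\item[\it(i)] $h$ is continuous and positive on $[-1,1]$, and
$\int_{S^{n-1}}h(\hat u\cdot\sigma)d\sigma=1$;
\item[\it(ii)] $h(y)+h(-y)$ is nondecreasing on $(0,1)$.
\end{itemize}
Hard spheres in $\R^3$ correspond to $\alpha=1$ and constant $h$.
Condition \textit{(ii)} is used only in order to quote \cite{AG,GPV}.

We write $\int B(\cdots)$ for the integral in $d\sigma\,dv_*$, and
\[
\jb{v}=(1+|v|^2)^{1/2},\qquad M_r=e^{-r|v|^2},\qquad \nu=L(f).
\]
A function is \emph{bounded by a Maxwellian} if its absolute value is at
most $CM_r$ for some $C,r>0$ independent of $t$. The letters $c$ and $C$
denote positive constants that may change from line to line.

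Throughout, $f_0$ has unit mass and is bounded by a Maxwellian. By
Theorem~\ref{TA} in the Appendix there is $a>0$ such that
\begin{equation}\label{upper}
f\leq CM_{2a},\qquad c\jb{v}^\alpha\leq\nu\leq C\jb{v}^\alpha
\qquad\text{for }t\geq0,
\end{equation}
and for every $\tau>0$
\begin{equation}\label{lower}
f\geq e^{-C\jb{v}^2}\qquad\text{for }t\geq\tau .
\end{equation}
We work with the version of $f$ that satisfies \eqref{BE} at every $v$.
Differentiating the equation shows that each $\partial_t^jf$ is bounded by
a Maxwellian. The symbol $\partial^\eta$ denotes a derivative in $v$.

\begin{Theorem}\label{T1}
Let $t_0>0$ and $k\geq1$. The following estimates hold for all $v\in\R^n$,
with constants independent of $t$.
\begin{itemize}
\item[\it(a)] For every $j\geq1$ and $t\geq t_0$,
\[
|\partial_t^jf|\leq C_j\jb{v}^{2j}f .
\]
In particular, $Q^+(f,f)\leq C\jb{v}^2f$ for $t\geq t_0$.
\item[\it(b)] If $f_0\in C^k$ and
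$|\partial^\eta f_0|\leq C\jb{v}^{|\eta|}f_0$ for $|\eta|\leq k$, then
\[
|\partial^\eta f|\leq C\jb{v}^{|\eta|}f
\qquad\text{for }|\eta|\leq k\text{ and all }t\geq0 .
\]
\item[\it(c)] If $f_0\in C^k$ has compact support, then there is $q$,
depending on $f_0$ but not on $k$ or $t_0$, such that
\[
|\partial^\eta f|\leq C\jb{v}^{q|\eta|}f
\qquad\text{for }|\eta|\leq k\text{ and }t\geq t_0 .
\]
\end{itemize}
\end{Theorem}

The next definition is the pointwise, two sided form of Bobylev's tail
temperature.

\begin{Definition}
The function $f(t,\cdot)$ has a \emph{Maxwellian tail of exponent}
$\beta(t)\in(0,\infty)$ if
\[
\lim_{|v|\to\infty}\frac{-\log f(t,v)}{|v|^2}=\beta(t).
\]
\end{Definition}

Set $\omega(r)=(1+r)\sqrt{\log(2+r)}$.

\begin{Theorem}\label{T2}
Assume the hypothesis of {\it(b)} or of {\it(c)} in Theorem~\ref{T1} for
some $k\geq1$.
\begin{itemize}
\item[\it(1)] For every $t>0$, $f(t,\cdot)$ has a Maxwellian tail. Its
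exponent $\beta$ is nonincreasing, bounded away from zero, and Lipschitz
on $[t_0,\infty)$ for each $t_0>0$. In case {\it(c)}, $\beta(0+)=\infty$.
\item[\it(2)] Uniformly for $t\geq t_0$ and $0\leq|\eta|\leq k$,
\[
|\partial^\eta f(t,v)|\leq\exp\big(-\beta(t)|v|^2+C\omega(|v|)\big).
\]
\item[\it(3)] For every $\epsilon>0$, locally uniformly on
$I=\{t>0:\beta(t)<\beta(0+)\}$,
\[
f(t,v)\geq\exp\big(-\beta(t)|v|^2-C_\epsilon\jb{v}^{3/2+\epsilon}\big).
\]
In case {\it(c)} this holds for every $t>0$.
\end{itemize}
\end{Theorem}

\noindent\textit{Remarks:}
\begin{itemize}
\item The weight in {\it(b)} is attained by a Maxwellian. The weight
$\jb{v}^2$ in {\it(a)} is optimal too. If $\partial_t\log f$ were
$o(|v|^2)$ locally uniformly in $t>0$, then $\beta$ would be constant,
which is false in case {\it(c)}.
\item The error term in Theorem~\ref{T2} cannot be $o(|v|)$ in general,
because translating a solution by $v_0$ adds $2\beta\,v_0\cdot v$ to the
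expansion of its logarithm. So {\it(2)} is optimal up to the factor
$\sqrt{\log|v|}$. We do not know whether $3/2$ in {\it(3)} can be lowered
to $1$, or whether one can take $q=1$ in {\it(c)}.
\item The set $I$ consists of the times at which collisions have made the
tail hotter than it was initially. At other times the tail may simply be
inherited from $f_0$.
\end{itemize}

\section{Pointwise inequalities for the gain operator}

We begin with a comparison principle for functions bounded by a
Maxwellian.

\begin{Lemma}\label{Lcomp}
Let $D,g\geq0$ be bounded by a Maxwellian on $[\tau,T]\times\R^n$, and
suppose that
\[
D(t)\leq\int_\tau^t\big[Q^+(D,g)+Q^+(g,D)\big]ds .
\]
Then $D=0$. Consequently, if $G,H,\tilde\nu\geq0$, $G$ is bounded by a
Maxwellian, and
\[
\partial_tG+\tilde\nu G\leq Q^+(G,G),\qquad
\partial_tH+\tilde\nu H\geq Q^+(H,H),\qquad G(\tau)\leq H(\tau),
\]
then $G\leq H$.
\end{Lemma}

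\begin{proof}
Let $D,g\leq CM_r$. Put $E=e^{-(r-\lambda(t-\tau))\jb{v}^2}$ and
$m=\sup D/E$, both for $t-\tau\leq r/(2\lambda)$. Conservation of energy
gives $Q^+(E,E)=EL(E)\leq C\jb{v}E$, with $C$ independent of $\lambda$.
Hence
\[
D(t)\leq Cm\int_\tau^t\jb{v}E\,ds\leq C\lambda^{-1}mE(t).
\]
For $\lambda=2C$ we get $m=0$, and we repeat the argument on consecutive
intervals of the same length. For the second statement take $D=(G-H)_+$
and $g=G$, and use $G'G'_*-H'H'_*\leq D'G'_*+G'D'_*$.
\end{proof}

The next Lemma provides barriers of the kind used in \cite{GPV}, with some
room to spare.

\begin{Lemma}\label{Lbar}
Let $F=K\jb{v}^{-1}M_r$ with $K,r>0$. Then
\[
\frac{1}{\jb{v}^\alpha F(v)}\int B\,F'F'_*\,e^{\jb{v_*}}
\]
is bounded and tends to zero as $|v|\to\infty$. Moreover, if
$f(\tau)\leq F/2$, then $f(t)\leq F$ for all $t\geq\tau$ close enough to
$\tau$.
\end{Lemma}

\begin{proof}
Since $\jb{v}^2\leq\jb{v'}^2+\jb{v'_*}^2$,
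\[
\frac{|u|^\alpha F'F'_*}{\jb{v}^\alpha F}\leq
\frac{CK\jb{v_*}M_r(v_*)}{\min\{\jb{v'},\jb{v'_*}\}} .
\]
If $\cos\varphi=\hat u\cdot\sigma$, then $|v'-v_*|=|u|\cos(\varphi/2)$ and
$|v'_*-v_*|=|u|\sin(\varphi/2)$. So for fixed $v_*$ and
$\varphi\in(0,\pi)$ the denominator tends to infinity with $|v|$, and
dominated convergence proves the first statement.

It follows that $Q^+(F,F)\leq(\nu+\lambda)F$ on $\R^n$ for some $\lambda>0$.
Then $H=\frac12e^{\lambda(t-\tau)}F$ satisfies
$\partial_tH+\nu H\geq Q^+(H,H)$ as long as $H\leq F$. Lemma~\ref{Lcomp}
gives $f\leq H$ on that time interval.
\end{proof}

In the next two Lemmas $t$ ranges over an interval $[\tau,\infty)$,
$\tau\geq0$, on which \eqref{lower} holds. Given $p>0$, let
\[
F=K\jb{v}^{-1}M_a,\qquad\psi=\log(F/f),\qquad\Psi=\psi'+\psi'_* .
\]
By \eqref{upper} and \eqref{lower} we can fix $K$ so large that
\begin{equation}\label{psi}
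\psi\geq p+1,\qquad c\jb{v}^2\leq\psi\leq C\jb{v}^2 .
\end{equation}
In particular $\Psi$ is comparable to $\jb{v}^2+\jb{v_*}^2$.

\begin{Lemma}\label{Lsuper}
There is $R$ such that $W=f\psi^p$ satisfies, for $|v|\geq R$ and
$t\geq\tau$,
\begin{equation}\label{super}
\partial_tW+\nu W\geq\int B\,f'f'_*\big(\Psi+\jb{v_*}\big)^p
+\frac p2\,\nu f\psi^{p-1}.
\end{equation}
\end{Lemma}

\begin{proof}
The function $\log^p$ is concave on $[e^p,\infty)$. Hence
$P(x,y)=x\log^p(y/x)$ is concave and homogeneous of degree one on the cone
$\{y\geq e^px>0\}$. On this cone it lies below its tangent plane at
$(f,F)$, which passes through the origin:
\[
P(X,Y)\leq P_x(f,F)X+P_y(f,F)Y .
\]
Take $X=f'f'_*$ and $Y=F'F'_*e^{\jb{v_*}}$, and integrate against $B$. By
Lemma~\ref{Lbar} and \eqref{upper}, $\int BY\leq\frac12\nu F$ for
$|v|\geq R$. Since $P_y>0$,
\[
\int B\,f'f'_*\big(\Psi+\jb{v_*}\big)^p\leq
P_x\,(\partial_tf+\nu f)+\tfrac12\nu FP_y .
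\]
To conclude, use $\partial_tW=P_x\partial_tf$, $W=fP_x+FP_y$ and
$FP_y=pf\psi^{p-1}$.
\end{proof}

Write $f_{[i]}=\jb{v}^{2i}f$. The following Lemma is designed for the
equations that come from Leibniz' rule.

\begin{Lemma}\label{Llin}
Let $p\geq1$. Let $w$ be locally Lipschitz in $t$ and bounded by a
Maxwellian, with $|w(\tau)|\leq Cf_{[p]}(\tau)$. Suppose that
\begin{multline*}
|\partial_tw+\nu w|\leq Q^+(|w|,f)+Q^+(f,|w|)\\
+C\sum Q^+(f_{[i]},f_{[j]})+C\nu f_{[p-1]},
\end{multline*}
where the sum runs over finitely many pairs with $0\leq i,j\leq p-1$ and
$i+j\leq p$. Then $|w|\leq Cf_{[p]}$ for all $t\geq\tau$.
\end{Lemma}

\begin{proof}
For $x,y\geq1$ and $i,j$ as above,
\[
x^iy^j\leq C\big[(x+y+1)^p-x^p-y^p\big].
\]
This is clear if $p=1$. If $p>1$ and, say, $x\geq y$, the left side is at
most $x^{p-1}y$ and the bracket is at least $(p-1)x^{p-1}y$. We apply the
inequality with $x=\psi'$ and $y=\psi'_*$. By \eqref{psi} and
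\eqref{super}, if $A$ is large and $|v|\geq R$,
\begin{multline*}
A(\partial_tW+\nu W)\geq Q^+(AW,f)+Q^+(f,AW)\\
+C\sum Q^+(f_{[i]},f_{[j]})+C\nu f_{[p-1]} .
\end{multline*}
Let $D=(|w|-AW)_+$. Since $|w|\leq AW+D$, we have for $|v|\geq R$
\begin{equation}\label{Deq}
|\partial_tw+\nu w|\leq A(\partial_tW+\nu W)+Q^+(D,f)+Q^+(f,D).
\end{equation}
On $|v|\leq R$ the function $w$ is bounded and $W$ is bounded below,
uniformly in time. After increasing $A$ we therefore have $D=0$ there, and
also $D(\tau)=0$. Duhamel's formula applied to \eqref{Deq} gives the
hypothesis of Lemma~\ref{Lcomp}, so $D=0$.
\end{proof}

Leibniz' rule corresponds to translating a whole collision. This moves
each of $v'$ and $v'_*$ as much as $v$, and leads to the weight
$\jb{v}^2$ for each derivative. To reach the weight $\jb{v}$ we keep $v_*$
fixed, and rotate and dilate the collision about it. A first order
splitting of this kind underlies the Fisher information estimates in
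\cite{Vi}. Put $N_j=\sup_{|e|=1}|\partial_e^jf|$, so that $N_0=f$.

\begin{Lemma}\label{Lsim}
Let $u_0>0$, and let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on
$[0,u_0]$ and $\chi=1$ on $[2u_0,\infty)$. Let $Q^+_\chi$ be the gain
operator with kernel $\chi(|u|)B$. If $f\in C^k$ and its derivatives up to
order $k$ are bounded by a Maxwellian, then for $|e|=1$
\begin{multline*}
|\partial_e^kQ^+_\chi(f,f)|\leq
\int B\sum_{j=0}^k\binom kj y^jy_*^{k-j}N_j(v')N_{k-j}(v'_*)\\
+C\int\frac{B}{\jb{u}}\sum_{i+j<k}N_i(v')N_j(v'_*),
\end{multline*}
where $y=|v'-v_*|/|u|$ and $y_*=|v'_*-v_*|/|u|$ satisfy $y^2+y_*^2=1$.
\end{Lemma}

\begin{proof}
Fix $v_*$, and identify a plane containing $u$ and $e$ with $\mathbb C$.
For small $s$ let $S_s$ be multiplication by $1+se/u$ on this plane and by
$|1+se/u|$ on its orthogonal complement. Then $S_s$ is a multiple of a
rotation and $S_su=u+se$. At $s=0$,
\[
\|\partial_sS_s\|\leq|u|^{-1},\qquad\|\partial_s^jS_s\|\leq C_j|u|^{-j}.
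\]
After rotating the variable $\sigma$, $Q^+_\chi(f,f)(v+se)$ is the
integral in $d\sigma\,dv_*$ of
\[
\chi(|u+se|)\,|u+se|^\alpha h(\hat u\cdot\sigma)\,
f\big(v_*+S_s(v'-v_*)\big)\,f\big(v_*+S_s(v'_*-v_*)\big).
\]
Differentiate $k$ times at $s=0$. The terms with $k$ derivatives on the
two factors $f$ involve only $\partial_sS_s$, and give the first sum. A
term with $l<k$ derivatives on these factors has a coefficient bounded by
$CB|u|^{l-k}$ and supported in $|u|\geq u_0$. Mixed derivatives of order
$j$ are at most $CN_j$ by polarization, so such terms give the second sum.
\end{proof}

\section{Relative bounds for the solution's derivatives}

Since $Q^+$ and $L$ commute with translations, Leibniz' rule holds for
derivatives in $v$ as well as in $t$:
\begin{equation}\label{Leib}
\partial^\eta Q(f,f)=\sum_{\zeta\leq\eta}\binom\eta\zeta
\Big[Q^+(\partial^\zeta f,\partial^{\eta-\zeta}f)
-\partial^\zeta f\,L(\partial^{\eta-\zeta}f)\Big].
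\end{equation}
We use repeatedly that $|L(g)|\leq C\nu$ when $g$ is bounded by a
Maxwellian.

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Let $\tau=t_0/2$, $\phi(t)=\min\{t-\tau,1\}$ and
$w_j=\phi^j\partial_t^jf$ for $t\geq\tau$. For $j\geq1$ we have
$w_j(\tau)=0$ and
\[
\partial_tw_j=\sum_{i=0}^j\binom jiQ(w_i,w_{j-i})
+j\phi'\sum_{i=0}^{j-1}\binom{j-1}iQ(w_i,w_{j-1-i}),
\]
where $Q(g_1,g_2)=Q^+(g_1,g_2)-g_1L(g_2)$. If $|w_i|\leq Cf_{[i]}$ for
$i<j$, then $w_j$ satisfies the hypotheses of Lemma~\ref{Llin} with $p=j$.
The result follows by induction. Finally,
$Q^+(f,f)=\partial_tf+\nu f$.
\end{proof}

In cases {\it(b)} and {\it(c)} the derivatives $\partial^\eta f$,
$|\eta|\leq k$, are bounded by a Maxwellian, by Theorem~\ref{TA}. The same
induction, now based on \eqref{Leib} and with $p=m|\eta|$, proves the
following.

\begin{Lemma}\label{Lcrude}
Assume the hypothesis of {\it(b)} or {\it(c)}. Let $m\geq1$, and let
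\eqref{lower} hold on $[\tau,\infty)$. If
$|\partial^\eta f|\leq C\jb{v}^{2m|\eta|}f$ for $|\eta|\leq k$ at time
$\tau$, then the same bounds hold uniformly for $t\geq\tau$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
The bound on $\nabla f_0$ implies $f_0\geq e^{-C\jb{v}^2}$. Since
$f(t)\geq f_0e^{-Ct\jb{v}}$, inequality \eqref{lower} holds with $\tau=0$.
Lemma~\ref{Lcrude} gives the preliminary bounds
$N_j\leq C\jb{v}^{2j}f$ for $j\leq k$.

We first dispose of small relative velocities. If $|u|\leq2u_0\leq1$, then
$v'$ and $v'_*$ are within $2u_0$ of $v$. Therefore
$f'\leq fe^{Cu_0\jb{v}^2}$ and $f'_*\leq CM_a(v)$. Fix $u_0$ so small that
$f'f'_*\leq CfM_{a/2}$ in this region. Leibniz' rule then gives
\begin{equation}\label{near}
|\partial_e^k(Q^+-Q^+_\chi)(f,f)|\leq C\jb{v}^{2k}fM_{a/2}.
\end{equation}

Now argue by induction on $k$. Take $p=k/2$ in Lemma~\ref{Lsuper}, and
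assume that $N_j\leq A_jf\psi^{j/2}$ for $j<k$. Let $D=(N_k-AW)_+$, where
$A\geq A_jA_{k-j}$ for $0<j<k$. The first sum in Lemma~\ref{Lsim} is at
most
\[
Af'f'_*\Big(y\sqrt{\psi'}+y_*\sqrt{\psi'_*}\Big)^k+D'f'_*+f'D'_*
\leq Af'f'_*\Psi^{k/2}+D'f'_*+f'D'_*,
\]
by the Cauchy--Schwarz inequality. The second sum is at most
$Cf'f'_*\Psi^{(k-1)/2}$. Since $\sqrt\Psi\leq C\jb{u}\jb{v_*}$ and
$\jb{v_*}\leq C\Psi$,
\[
\frac{\Psi^{(k-1)/2}}{\jb{u}}\leq C\Psi^{k/2-1}\jb{v_*}
\leq C\Big[\big(\Psi+\jb{v_*}\big)^{k/2}-\Psi^{k/2}\Big].
\]
For the loss term we use $|\partial_e^j\nu|\leq C\nu$ when $j\geq2$, and
\[
|\nabla\nu|\leq\int_{\R^n}f_*|u|^{\alpha-1}dv_*\leq C\nu/\jb{v}.
\]
These give
$|\partial_e^k(\nu f)-\nu\partial_e^kf|\leq C\nu f\psi^{k/2-1}$. The right
side of \eqref{near} obeys the same bound.

None of the constants $C$ depends on $A$. Comparing with \eqref{super}, we
see that for large $A$ the function $w=\partial_e^kf$ satisfies
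\eqref{Deq} on $|v|\geq R$, for every unit vector $e$. For large $A$ we
also have $D=0$ on $|v|\leq R$ and at $t=0$. Integrate in time and take
the supremum over $e$. Lemma~\ref{Lcomp} gives $D=0$, that is,
$N_k\leq Af\psi^{k/2}\leq C\jb{v}^kf$.
\end{proof}

For compactly supported data there is no relative bound at $t=0$. We
dominate the derivatives instead by the solution at a slightly later time.

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
The datum is bounded below on some ball, and hence so is $f(s)$ for
$s\leq1$. If $f(s)\geq cs^N$ on a ball for $s\leq1$, then Duhamel's
formula and Theorem~\ref{TA}(4) give $f(s)\geq cs^{2N+1}$ on the
concentric ball whose radius is $6/5$ times larger. After finitely many
steps we find $N$ such that
\begin{equation}\label{sN}
f(s)\geq cs^N\quad\text{on }\operatorname{supp}f_0,\qquad0<s\leq1 .
\end{equation}
Also $f_0\leq e^{C_1s}f(s)$. For small $s$ let
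$\varepsilon=c_1s^{N+1}$ and
\[
G=\sum_{|\eta|\leq k}\frac{\varepsilon^{|\eta|}}{\eta!}|\partial^\eta f| .
\]
If $c_1\leq1$ is small, \eqref{sN} gives
$G(0)\leq(e^{C_1s}+s)f(s)\leq e^{(C_1+1)s}f(s)$. By \eqref{Leib},
\[
\partial_tG+\tilde\nu G\leq Q^+(G,G),\qquad
\tilde\nu=\nu-C_2s\jb{v}^\alpha,
\]
and $\tilde\nu\geq0$ for small $s$.

Let $E=Ke^{-(a-\lambda t)\jb{v}^2}$ for $0\leq t\leq t_1=a/(2\lambda)$,
with $K$ so large that $Ke^{-a\jb{v}^2}\geq e^{C_1+1}f$ at all times. Let
$f_s$ and $\nu_s$ denote $f$ and $\nu$ at time $t+s$, and put
$H=f_s^{1-s}E^s$. Then $G(0)\leq H(0)$. By the inequality between
arithmetic and geometric means,
\begin{align*}
\frac{Q^+(H,H)}H&\leq(1-s)\frac{Q^+(f_s,f_s)}{f_s}+s\frac{Q^+(E,E)}E\\
&=\frac{\partial_tH}H-s\lambda\jb{v}^2+(1-s)\nu_s+sL(E).
\end{align*}
We have $|\nu_s-\nu|\leq Cs\jb{v}$ and $L(E)\leq C\jb{v}$, with $C$
independent of $s$ and $\lambda$. So for large $\lambda$ we get
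$\partial_tH+\tilde\nu H\geq Q^+(H,H)$, and Lemma~\ref{Lcomp} gives
$G\leq H$ on $[0,t_1]$.

Let $\tau=\min\{t_0,t_1\}$. By part {\it(a)} and \eqref{lower},
$H(\tau)\leq f(\tau)e^{Cs\jb{v}^2}$. Given $v$, choose $s=c\jb{v}^{-2}$.
This yields
\[
|\partial^\eta f(\tau,v)|\leq C\jb{v}^{2(N+1)|\eta|}f(\tau,v),
\]
and Lemma~\ref{Lcrude} extends the bound to $t\geq\tau$.
\end{proof}

The argument is not tied to spatial homogeneity. In the inhomogeneous
case, however, the analogue of \eqref{known} is not available for general
data and has to be assumed.

\begin{Theorem}\label{T3}
Let $f$ be a smooth solution of $\partial_tf+v\cdot\nabla_xf=Q(f,f)$ on
$[0,T)\times\mathbb T^n\times\R^n$, $T\leq\infty$. Assume that, uniformly
in $(t,x)$, $f\geq e^{-C\jb{v}^2}$ and the functions
$\partial_x^\zeta\partial_v^\eta f$, $|\zeta|+|\eta|\leq k$, are bounded
by a Maxwellian. If the inequalities
\[
|\partial_x^\zeta\partial_v^\eta f|\leq C\jb{v}^{2|\zeta|+4|\eta|}f,
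\qquad|\zeta|+|\eta|\leq k,
\]
hold at $t=0$, then they hold uniformly on $[0,T)$.
\end{Theorem}

\begin{proof}
The bounds \eqref{upper} and \eqref{lower} hold uniformly in $x$, and the
barrier $F$ depends only on $v$. Hence Lemmas~\ref{Lcomp}, \ref{Lsuper}
and \ref{Llin} remain valid with $\partial_t+v\cdot\nabla_x$ in place of
$\partial_t$, time integrals being taken along characteristics. Apply
Lemma~\ref{Llin} to $w=\partial_x^\zeta\partial_v^\eta f$, by induction on
$p=|\zeta|+2|\eta|$. The only new terms come from the commutator with
$v\cdot\nabla_x$. They have one more derivative in $x$ and one fewer in
$v$, so they are bounded by $Cf_{[p-1]}\leq C\nu f_{[p-1]}$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Write $\ell=\log f$. By Theorem~\ref{T1}, \eqref{upper} and \eqref{lower},
there is $q\geq1$ such that for $t\geq t_0$
\begin{equation}\label{ell}
|\ell|+|\partial_t\ell|\leq C\jb{v}^2,\qquad
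|\nabla\ell|\leq C\jb{v}^q,\qquad\partial_t\ell\geq-\nu\geq-C\jb{v}.
\end{equation}
We omit $t$ when it is fixed.

\begin{Lemma}\label{Ladd}
Let $t\geq t_0$. If $v+v_*=v'+v'_*$ and
$|v|^2+|v_*|^2=|v'|^2+|v'_*|^2$, then
\begin{equation}\label{add}
\ell(v)\geq\ell(v')+\ell(v'_*)-C\log(2+|v'|+|v'_*|).
\end{equation}
If $|v|=|\tilde v|=r$, then
\begin{equation}\label{rot}
|\ell(v)-\ell(\tilde v)|\leq C|v-\tilde v|\sqrt{\log(2+r)}+C\log(2+r)
\leq C\omega(r).
\end{equation}
\end{Lemma}

\begin{proof}
Let $R=2+|v'|+|v'_*|$. Keep $v$ fixed and move the parameters
$(v_*,\sigma)$ of the collision by at most $R^{-q-1}$. Then $v'$ and
$v'_*$ move by at most $CR^{-q}$, so $f'f'_*$ changes by a bounded factor.
The integral of $B$ over this set of parameters is at least
$cR^{-2n(q+1)}$. Hence
\[
cR^{-2n(q+1)}f(v')f(v'_*)\leq Q^+(f,f)(v)\leq CR^2f(v),
\]
by Theorem~\ref{T1}{\it(a)}. This is \eqref{add}.

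If $|v+z|=|v|$, the pair $(v,z/2)$ has the same momentum and energy as the
pair $(v+z,-z/2)$. So for $|z|^2\leq\log(2+r)$, \eqref{add} and
\eqref{ell} give $\ell(v+z)\geq\ell(v)-C\log(2+r)$. To obtain \eqref{rot},
join $v$ to $\tilde v$ by such steps along a great circle.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
If $w\perp\tilde w$ and $|v|^2=|w|^2+|\tilde w|^2$, then \eqref{add} with
$v_*=0$, followed by \eqref{rot}, gives
\begin{equation}\label{add2}
\ell(v)\geq\ell(w)+\ell(\tilde w)-C\omega(|v|).
\end{equation}
In particular $\ell(\sqrt2\,w)\geq2\ell(w)-C\omega(|w|)$. Since
$\sum_i2^{-i}\omega(2^{i/2}r)\leq C\omega(r)$, iteration yields
\begin{equation}\label{double}
\ell(w)\leq4^{-j}\ell(2^jw)+C\omega(|w|),\qquad j\geq0 .
\end{equation}
Define
\[
\beta(t)=\liminf_{|v|\to\infty}\frac{-\ell(t,v)}{|v|^2}\in[2a,C],\qquad
d(t,v)=-\ell(t,v)-\beta(t)|v|^2 .
\]
Letting $j\to\infty$ in \eqref{double} gives $d\geq-C\omega(|v|)$.
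Together with Theorem~\ref{T1}, this proves {\it(2)}.

The following observation will be used twice. Let $3/2\leq m\leq2$ and
$\lambda>0$. Suppose that for each $r\geq r_1$ the shell
$r/2\leq|w|\leq r$ contains a point with $d(w)\leq\lambda r^m$. Then
\begin{equation}\label{greedy}
d(v)\leq C\lambda|v|^m+C\omega(|v|)+C(1+r_1^2)\qquad\text{for all }v .
\end{equation}
Indeed, if $|v|\geq r_1$, take such a $w$ for $r=|v|$. By \eqref{add2},
\[
d(v)\leq\lambda|v|^m+d(\tilde w)+C\omega(|v|),\qquad
|\tilde w|\leq\tfrac{\sqrt3}2|v| .
\]
Repeat with $\tilde w$ until the radius falls below $r_1$, and sum the
geometric series.

Given $\lambda>0$, the definition of $\beta$ provides $w$ with both $d(w)$
and $\omega(|w|)$ at most $\lambda|w|^2$. By \eqref{double},
$d(2^jw)\leq C\lambda|2^jw|^2$ for all $j$. So \eqref{greedy} with $m=2$
shows that $\limsup d(v)/|v|^2\leq C\lambda$. Therefore
\begin{equation}\label{qual}
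d(t,v)/|v|^2\to0\qquad\text{as }|v|\to\infty .
\end{equation}
By \eqref{ell}, the functions $\ell(\cdot,v)/|v|^2$, $|v|\geq1$, are
uniformly Lipschitz on $[t_0,\infty)$. Hence $\beta$ is Lipschitz there,
and \eqref{qual} is locally uniform in $t>0$. The last inequality in
\eqref{ell} shows that $\beta$ is nonincreasing. If $f_0$ has compact
support, Lemma~\ref{Lbar} applies at $\tau=0$ with any exponent, so
$\beta(0+)=\infty$.
\end{proof}

It remains to give a rate in \eqref{qual}. We say that
$\mathcal P(\delta)$ holds if
\[
d(t,v)\leq C|v|^{2-\delta}\quad\text{for }|v|\geq1,
\quad\text{locally uniformly in }t\in I .
\]
By \eqref{ell}, $\mathcal P(0)$ holds.

\begin{Lemma}\label{Lboot}
Let $0\leq\delta_0<1/2$ and $\theta=1-\delta_0$. If
$\mathcal P(\delta_0)$ holds, then so does $\mathcal P(\delta)$ for
\[
\delta_0<\delta<\frac1{2\theta^2+\theta+1}.
\]
\end{Lemma}

Part {\it(3)} of Theorem~\ref{T2} follows from this Lemma. Indeed,
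\[
\delta_0(2\theta^2+\theta+1)=1-\theta^2(2\theta-1)<1,
\]
so the upper endpoint is a continuous function of $\delta_0$ that exceeds
$\delta_0$ on $[0,1/2)$. The supremum of the admissible exponents is
therefore at least $1/2$.

To prove the Lemma we show that a solution which is too small on one shell
must be too small at all higher speeds, contrary to the definition of
$\beta$. The delicate collisions are those in which a fast particle gains
energy from a slow one. They occur less often at higher speeds, so the
solution at a lower speed can serve as a barrier.

\begin{proof}[Proof of Lemma~\ref{Lboot}]
\textit{Step 1: Reduction and parameters.}
Fix $[t_1,t_2]\subset I$, and choose $s_0\in I$ with
$\beta(s_0)>\beta(t_1)$. For $T\in[t_1,t_2]$ and large $r$ let
\[
b=\min_{r/2\leq|w|\leq r}\frac{-\ell(T,w)}{|w|^2}.
\]
By \eqref{greedy} with $m=2-\delta$, it is enough to prove that
\begin{equation}\label{goal}
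b\leq\beta(T)+4r^{-\delta}
\end{equation}
for all large $r$, uniformly in $T$. In the rest of the proof, constants
do not depend on $r$ or $T$, and $o(\cdot)$ refers to $r\to\infty$. We
write $X\ll Y$ if $X\leq Cr^{-c}Y$.

Suppose that \eqref{goal} fails. By \eqref{qual}, $b<\beta(s_0)$, so there
is $s\in(s_0,T)$ with $\beta(s)=b$. A monotone function takes only
countably many values more than once. We can thus pick
$\varepsilon\in[r^{-\delta},2r^{-\delta}]$ such that $\beta$ takes the
value
\[
\gamma=b-2\varepsilon>\beta(T)
\]
at exactly one time $t^*$. Note that $s<t^*<T$ and $2a\leq\gamma\leq C$.

The condition on $\delta$ allows us to choose $m$ with
$\delta(1+2\theta)<m<(1-\delta)/\theta$. Then $m<1$. Set
\[
R_0=r^m,\quad R_1=(\varepsilon R_0)^{1/\theta},\quad\kappa=\sqrt{R_1},
\quad\Lambda=\sqrt{\log r},\quad\rho=\Lambda^4/\varepsilon .
\]
Since $\theta>1/2$ and $\delta>\delta_0$, these numbers satisfy
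\begin{equation}\label{par}
\varepsilon^{-1}\ll\kappa\ll\varepsilon R_0\ll R_0^\theta\ll\varepsilon r,
\qquad R_0\ll r,\qquad\rho/R_1\ll\varepsilon .
\end{equation}

We need two preliminary bounds on $[s,T]$. First,
\begin{equation}\label{piece}
\ell(t,w)\leq-b|w|^2+C\omega(|w|)
\qquad\text{if }|w|\leq r\text{ or }t=s .
\end{equation}
For $t=s$ this is part {\it(2)}. For $|w|\leq r$ it follows from
$\ell(t,w)\leq\ell(T,w)+C\jb{w}$ and from \eqref{double}, with $2^jw$ in
the shell that defines $b$. Second, since $\beta(t)\leq b$, the hypothesis
$\mathcal P(\delta_0)$ and \eqref{qual} give a number $0\leq e_r=o(1)$
such that
\begin{equation}\label{low}
\ell(t,v)+b|v|^2\geq
\begin{cases}
-C|v|^{1+\theta},&|v|\geq1,\\
-e_r|v|^2,&|v|\geq\kappa .
\end{cases}
\end{equation}

\medskip\noindent
\textit{Step 2: The two point function.}
Write $\ell_\gamma=\ell+\gamma|v|^2$. For $|V|\geq r/2$ and $|U|\geq1$
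define
\begin{gather*}
\Gamma_1(t,V)=\frac{\ell_\gamma(t,V)}{|V|},\qquad
\Gamma_2(t,U)=\frac{\ell_{\gamma+\varepsilon}(t,U)}{|U|}
+4(\varepsilon+e_r)(|U|-R_0)_+,\\
\Phi(t,V,U)=\Gamma_1(t,V)-\Gamma_2(t,U)-\kappa|\hat V-\hat U|^2-\mu(t-s),
\end{gather*}
where $\mu$ is a large constant independent of $r$. By
\eqref{par}--\eqref{low},
\begin{equation}\label{G2}
\begin{aligned}
\Gamma_2&\geq-C|U|^\theta&&\text{for }|U|\leq2R_0,\\
\Gamma_2&\geq\varepsilon|U|&&\text{for }|U|\geq2R_0,\\
\Gamma_2&\leq-\varepsilon R_0/2&&\text{for }|U|=R_0 .
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{claim}
\Phi<0\qquad\text{for }s\leq t<t^* .
\end{equation}
This gives the desired contradiction. Taking $U=R_0\hat V$ and letting
$t\to t^*$, we find $\ell_\gamma(t^*,V)\leq-|V|$ for $|V|\geq r/2$. By
Lemma~\ref{Lbar}, $\beta\geq\gamma$ for a short time after $t^*$. Then
$\beta=\gamma$ on an interval, contrary to the choice of $\varepsilon$.

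We turn to \eqref{claim}. If $t=s$ or $|V|\leq r$, then \eqref{piece}
gives $\Gamma_1\leq-\varepsilon r/2$, and $\Phi<0$ because
$\Gamma_2\geq-CR_0^\theta$. On compact subintervals of $[s,t^*)$ we have
$\beta>\gamma$, so $\Phi\to-\infty$ uniformly as $|V|+|U|\to\infty$. If
\eqref{claim} fails, there is therefore a first time $t\in(s,t^*)$ at
which $\max\Phi=0$. Let the maximum be attained at $(V,U)$. Then
\begin{equation}\label{touch}
|V|>r,\qquad\partial_t\Phi(t,V,U)\geq0 .
\end{equation}
From now on all functions are evaluated at this time.

\medskip\noindent
\textit{Step 3: Information at the maximum.}
Put
\[
\Gamma=\Gamma_1(V),\qquad\vartheta=|\hat V-\hat U|,\qquad
p=2\kappa(\hat V-\hat U).
\]
Comparing $U$ with $R_0\hat V$ gives
$\Gamma_2(U)+\kappa\vartheta^2\leq-\varepsilon R_0/2$. Together with
\eqref{G2} and $\Phi=0$, this implies
\begin{equation}\label{loc}
cR_1\leq|U|\leq2R_0,\qquad\Gamma<0,\qquad
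\kappa\ll|\Gamma|\ll\varepsilon r .
\end{equation}
Comparing $U$ with $|U|\hat V$ and using \eqref{rot} gives
$\kappa\vartheta^2\leq C(\Lambda\vartheta+\Lambda^2/\kappa^2)$. Hence
\begin{equation}\label{ang}
|p|=2\kappa\vartheta\leq C\Lambda,\qquad
\vartheta+\kappa\vartheta^2+\kappa/|U|\ll\varepsilon .
\end{equation}
Next, $\Phi(t,w,|U|\hat w)\leq0$ and \eqref{rot} give
\begin{equation}\label{big}
\ell_\gamma(w)\leq(\Gamma+C\Lambda)|w|\qquad\text{for }|w|\geq r .
\end{equation}

For a unit vector $e$ and nonzero vectors $X$ and $Y=X+z$,
\[
|Y|\big(|\hat Y-e|^2-|\hat X-e|^2\big)\leq
2(\hat X-e)\cdot z+|\hat X-e|^2|z|+|z|^2/|X| .
\]
To see this, note that the left side equals
\[
2(e\cdot\hat X)(|Y|-\hat X\cdot Y)+2(\hat X-e)\cdot z
-|\hat X-e|^2\,\hat X\cdot z,
\]
and that $0\leq|Y|-\hat X\cdot Y\leq|z|^2/(2|X|)$. We combine this
inequality with the maximality of $\Phi$ in each variable separately. For
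$|V+z|\geq r/2$ we obtain
\begin{multline}\label{Vineq}
\ell_\gamma(V+z)-\ell_\gamma(V)\leq\Gamma\,(|V+z|-|V|)\\
+p\cdot z+\kappa\vartheta^2|z|+\kappa|z|^2/|V| .
\end{multline}
For $|U+z|\geq1$, using also
$-(\varepsilon+e_r)|U|^2\leq\ell_{\gamma+\varepsilon}(U)<0$, we obtain
\begin{multline}\label{Uineq}
\ell_{\gamma+\varepsilon}(U+z)-\ell_{\gamma+\varepsilon}(U)\geq
-5(\varepsilon+e_r)\big(|U+z|^2-|U|^2\big)_+\\
+p\cdot z-\kappa\vartheta^2|z|-\kappa|z|^2/|U| .
\end{multline}

In the integral $Q^+(f,f)(V)$, call $w$ the slower of the velocities
$v',v'_*$. The faster one is $V'=V+z$ with $z=v_*-w$. We have
\[
z\perp V-w,\qquad|V'|\geq|V|/\sqrt2\geq r/2,\qquad
|V'|^2-|V|^2=|v_*|^2-|w|^2 .
\]
In particular, by \eqref{loc},
\begin{equation}\label{radial}
\Gamma\,(|V'|-|V|)\leq|\Gamma|\,|w|^2/|V|=o(\varepsilon)|w|^2 .
\end{equation}
We call a collision \emph{small} if
\[
|w|\leq\rho\qquad\text{and}\qquad|v_*|\leq\max\{|w|/2,\,C_0\Lambda\},
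\]
where $C_0$ is a large constant.

\medskip\noindent
\textit{Step 4: Collisions that are not small.}
Let
\[
Z=\ell(w)+\ell(V')-\ell(V)
=\ell_\gamma(w)+\ell_\gamma(V')-\ell_\gamma(V)-\gamma|v_*|^2 .
\]
We show that $Z\leq-\gamma|v_*|^2/2$ for these collisions.

If $|w|\leq r$, then \eqref{piece}, \eqref{ang}, \eqref{Vineq} and
\eqref{radial} give
\[
Z\leq-\varepsilon|w|^2-\tfrac34\gamma|v_*|^2+C\Lambda(1+|w|+|v_*|).
\]
When $|w|>\rho$ we have $\varepsilon|w|\geq\Lambda^4$, and the bound
follows by Young's inequality. When $|w|\leq\rho$ we have $|w|\leq2|v_*|$
and $|v_*|\geq C_0\Lambda$, and the bound follows if $C_0$ is large.

If $|w|>r$, we use \eqref{big} in place of \eqref{piece}. Since
$|w|\leq|V'|$,
\[
|V|\leq\sqrt{|V'|^2+|w|^2}\leq|V'|+|w|/2,\qquad
2|w|^2\leq|V|^2+|v_*|^2 .
\]
The second inequality implies $|w|^2\leq2|w||V|+|v_*|^2$, and so
$|z|^2\leq4|w||V|+4|v_*|^2$. Thus \eqref{Vineq} gives
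\[
Z\leq-\tfrac12|\Gamma||w|+4\kappa|w|+C\Lambda(|w|+|v_*|)
-\big(\gamma-4\kappa/|V|\big)|v_*|^2 .
\]
The bound follows because $\Lambda\ll\kappa\ll|\Gamma|\ll r$.

Consequently, the contribution of these collisions to $Q^+(f,f)(V)/f(V)$
is at most $\int Be^{-\gamma|v_*|^2/2}\leq C|V|$.

\medskip\noindent
\textit{Step 5: Small collisions.}
For $|w|\leq\rho$ let $O_w$ be the plane rotation that takes the direction
of $V-w$ to that of $U-w$. By \eqref{par}, \eqref{loc} and \eqref{ang},
\[
\|O_w-\mathrm{Id}\|\leq\vartheta+C\rho/R_1\ll\varepsilon .
\]
To a small collision $(w,z)$ we associate
$\tilde z=O_wz\in(U-w)^\perp$. Then $w$ and $U+\tilde z$ are the incoming
velocities of a collision that produces $U$. The energy increments
\begin{align*}
\Delta&=|V+z|^2-|V|^2=2w\cdot z+|z|^2=|v_*|^2-|w|^2,\\
\tilde\Delta&=|U+\tilde z|^2-|U|^2=2w\cdot\tilde z+|z|^2
\end{align*}
differ by $o(\varepsilon)|w||z|$. Also
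$|p\cdot(z-\tilde z)|=o(\varepsilon)|z|$. Subtract \eqref{Uineq} at
$\tilde z$ from \eqref{Vineq}, and use \eqref{ang} and \eqref{radial}. The
result is
\begin{multline}\label{compare}
\big[\ell(V+z)-\ell(V)\big]-\big[\ell(U+\tilde z)-\ell(U)\big]\\
\leq\varepsilon\tilde\Delta+5(\varepsilon+e_r)\tilde\Delta_+
+o(\varepsilon)\big(1+|w|^2+|z|^2\big).
\end{multline}
If $|v_*|\leq|w|/2$, then $|z|\leq3|w|/2$ and
$\tilde\Delta\leq-|w|^2/2$, so the right side is at most $o(\varepsilon)$.
Otherwise $|w|+|z|\leq C\Lambda$, and the right side is $o(\log r)$.
Therefore, for every small collision,
\begin{equation}\label{ratio}
\frac{f(V+z)}{f(V)}\leq r^{o(1)}\,\frac{f(U+\tilde z)}{f(U)} .
\end{equation}

We now use the Carleman representation \eqref{Carl}. For small collisions
$|w|+|z|\leq3\rho\ll|U|$. So the kernel in that representation is
comparable to $|V|^{\alpha+1-n}$ at $V$ and to $|U|^{\alpha+1-n}$ at $U$.
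This is true whether $w$ is $v'$ or $v'_*$, since $h$ is bounded above and
below. Moreover $O_w$ maps $(V-w)^\perp$ isometrically onto
$(U-w)^\perp$. Multiply \eqref{ratio} by $f(w)$ and integrate in $z$ and
$w$. Adding the contribution of Step 4, we get
\[
\frac{Q^+(f,f)(V)}{|V|f(V)}\leq
C+Cr^{o(1)}\Big(\frac{|U|}{|V|}\Big)^{n-\alpha}
\frac{Q^+(f,f)(U)}{|U|f(U)} .
\]

\medskip\noindent
\textit{Step 6: Conclusion.}
Since $n-\alpha\geq1$ and $|U|/|V|\leq2r^{m-1}$, the coefficient of the
last quotient is at most $1$ for large $r$. The equation
$\partial_t\ell=Q^+(f,f)/f-\nu$ then gives
\[
\partial_t\Phi=\frac{\partial_t\ell(V)}{|V|}
-\frac{\partial_t\ell(U)}{|U|}-\mu
\leq C+\frac{\nu(U)}{|U|}-\mu\leq C-\mu .
\]
This holds for $r$ large depending on $\mu$, with $C$ independent of
$\mu$. Choosing $\mu>C$ contradicts \eqref{touch}. This proves
\eqref{claim}, and hence the Lemma and Theorem~\ref{T2}.
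\end{proof}

\appendix
\section{Known facts about the homogeneous Boltzmann problem}

\begin{Theorem}\label{TA}
Let the kernel be as in Section 2, and let $f_0\geq0$ have unit mass and
be bounded by a Maxwellian.
\begin{itemize}
\item[\it(1)] The solution $f$ is bounded by a Maxwellian, uniformly for
$t\geq0$.
\item[\it(2)] For every $\tau>0$ there are $c,r>0$ such that
$f(t,v)\geq cM_r(v)$ for all $t\geq\tau$ and $v\in\R^n$.
\item[\it(3)] If $f_0\in C^k$ and $\partial^\eta f_0$ is bounded by a
Maxwellian for $|\eta|\leq k$, then the same is true of $f(t)$, uniformly
for $t\geq0$.
\item[\it(4)] For every ball $\mathcal B$, the function
$Q^+(\mathbf 1_{\mathcal B},\mathbf 1_{\mathcal B})$ has a positive lower
bound on the concentric ball whose radius is $6/5$ times that of
$\mathcal B$.
\end{itemize}
\end{Theorem}

Item {\it(1)} is the main result of \cite{GPV}; see also \cite{AGT}. Items
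{\it(2)} and {\it(4)} are Theorem 1.1 and Lemma 2.4 of \cite{Mo}, and go
back to \cite{PW} in dimension three. The bound in {\it(3)} is Theorem 1
of \cite{AG}. Continuity of the derivatives follows from the usual local
Picard iteration, using \eqref{Leib} and the weights $E$ of
Lemma~\ref{Lcomp}. The bounds on $\nu$ in \eqref{upper} follow from
{\it(1)} and conservation of mass.

Finally, the Carleman representation \cite[Appendix C]{GPV} can be written
as
\begin{equation}\label{Carl}
Q^+(f,f)(v)=2^{n-1}\int_{\R^n}\frac{f(w)}{|v-w|}
\int_{z\perp v-w}\frac{h(\hat u\cdot\sigma)\,f(v+z)}
{\big(|v-w|^2+|z|^2\big)^{(n-2-\alpha)/2}}\,dz\,dw,
\end{equation}
where $w=v'$, $v+z=v'_*$, and $dz$ is Lebesgue measure on the hyperplane.

\end{document}
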